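\documentclass[aps,twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Reversible Quantum Thermodynamics with a Reference Frame of Bounded Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal operations convert many copies of one quantum state into another at a rate given by the ratio of their free energies, provided they are assisted by a reference frame in a superposition of energy levels. The references used so far grow with the number $n$ of copies. Here we determine how large the reference has to be. For any two athermal states and any rate below the free-energy ratio, its minimal dimension at fixed small error is $\Theta(n^{\kappa/2})$, where $\kappa$ counts the independent frequencies at which the target is coherent and the input is not. Generically $\kappa=0$, and the size does not depend on $n$ at all: $O(\log\log(1/\ep))$ qubits of sublinear energy suffice for error $\ep$. This many qubits are also necessary, for every full-rank input, as soon as the rate exceeds the limit set by the quantum Fisher informations. For conversions between coherent qubits beyond that limit, the optimal reference has $\Theta(\log(1/\ep))$ levels.
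\end{abstract}
\maketitle

An experimenter who has a heat bath and can apply only energy-conserving unitaries must treat every state out of equilibrium as a resource~\cite{janzing}. Brand\~ao, Horodecki, Oppenheim, Renes and Spekkens found that this resource is asymptotically reversible: $n$ copies of a state can be turned into copies of any other, at the ratio of their excess free energies~\cite{bhors}. Their theorem has a proviso. Energy-conserving operations cannot create superpositions of energy levels, so the experimenter is also given a reference frame for time. In their construction this is a ladder of order $n^{2/3}$ levels, and the error is $O(n^{-1/6})$.

Later work made the proviso precise and extended its scope. Faist \emph{et al.} treated ergodic states using a reference of sublinear energy range~\cite{faist19}, and Faist, Berta and Brand\~ao implemented processes using a ladder of sublinear length~\cite{fbb}. Gour pointed out gaps in the original argument and proposed references of polynomial dimension and sublinear energy~\cite{gour}. All of these references grow with $n$.

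Nor can the reference simply be dropped. Coherence obeys constraints of its own~\cite{ljr}, and full-rank states yield pure coherent states only at zero rate~\cite{marvian}. The unassisted rate was recently found in full generality by Mitsuhashi and Tajima~\cite{mt} and by Yamanouchi, Ishii and Shiraishi~\cite{yis}, building on the work of Yamaguchi and Tajima on asymmetry~\cite{yt}. It is limited by a family of quantum Fisher informations, and the unassisted theory is irreversible.

In this Letter we find the size of the reference that separates these two theories. For generic states it is independent of $n$. We give a protocol that attains every rate below the free-energy ratio with such a reference, together with lower bounds that match it in $n$ for all states, and in the error for large classes of states.

\emph{Allowed Operations \& Reference Frames.---}All systems are finite dimensional, and the inverse temperature $0<\beta<\infty$ is fixed. We write $H=\sum_E EP_E$ and $\gamma$ for the Hamiltonian and Gibbs state of whichever system is being discussed; the input and target systems may differ. A thermal operation appends a Gibbs state, applies a unitary commuting with the total Hamiltonian, and discards a subsystem. Such a map preserves Gibbs states and is \emph{covariant}, meaning that it commutes with time evolution.

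A \emph{reference} is a system of dimension $d$ whose Hamiltonian and state $\eta$ we may choose. It converts $\rho$ to $\sigma$ at rate $R$ with error $\ep$ if some thermal operation $\cE$ satisfies
\begin{align}
\tfrac12\|\cE(\rho^{\ot n}\ot\eta)-\sigma^{\ot m}\|_1\le\ep,\qquad m=\lfloor Rn\rfloor .
\label{eq:task}
\end{align}
If $\ln d$ and the energy range of the reference are $o(n)$, so is its free energy. The monotonicity argument of~\cite{bhors} then bounds the rate at vanishing error by
\begin{align}
R_*=\frac{D(\rho\|\gamma)}{D(\sigma\|\gamma)},
\end{align}
where $D(\rho\|\gamma)=\tr\rho(\ln\rho-\ln\gamma)$.

Let $\Lambda_\rho$ be the additive group generated by the frequencies $E-E'$ with $P_E\rho P_{E'}\ne0$~\cite{modes}. Put $\Lambda=\Lambda_\rho+\Lambda_\sigma$ and
\begin{align}
r=\mathrm{rank}(\Lambda_\rho\cap\Lambda_\sigma),\qquad \kappa=\mathrm{rank}\,\Lambda_\sigma-r .
\end{align}
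Thus the target has $r$ independent frequencies in common with the input, and $\kappa$ new ones. If the nonzero matrix elements of $\rho$ connect all energy levels, as they do generically, then $\kappa=0$ for every target on the same system.

For an additive map $f:\Lambda\to\mathbb C$, define $f(H)$ by applying $f$ to the energies, measured from one fixed level in each coset of $\Lambda$. When the energy gaps are commensurate, $f(H)$ is essentially a multiple of $H$. For $\rho=\sum_jp_j\ket j\bra j$ and $0<q<1$, the relevant Fisher informations are
\begin{align}
I_q(\rho,f)=\sum_{j,k:\,p_j\ne p_k}\frac{(p_j-p_k)^2\,|\bra jf(H)\ket k|^2}{qp_j+(1-q)p_k}.
\end{align}
Let $R_I$ be the infimum of $I_q(\rho,f)/I_q(\sigma,f)$ over all $q$ and $f$ with nonzero denominator. In this notation, the result of~\cite{mt,yis,yt} is that the optimal rate with vanishing error and no reference equals
\begin{align}
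\min\{R_*,R_I\}\quad\text{if }\Lambda_\sigma\subseteq\Lambda_\rho,
\label{eq:unassisted}
\end{align}
and is zero otherwise.

\emph{Resource Interconvertibility \& Reference Size.---}We need one more integer. The quadratic form
\begin{align}
Q(f)=R\,I_{1/2}(\sigma,f)-I_{1/2}(\rho,f)
\end{align}
on real $f$ is positive on the $\kappa$-dimensional space of maps vanishing on $\Lambda_\rho$, and nonpositive on the maps vanishing on $\Lambda_\sigma$. It therefore has $\kappa+s$ positive eigenvalues, with $0\le s\le r$. The main result of this Letter is the following.

\begin{theorem}
\label{thm:main}
Fix athermal states $\rho,\sigma$ and a rate $R>0$, and write $\ell=\ln(1/\ep)$. There are positive constants $c,C,\ell_0$ such that the following hold whenever $\ell_0\le\ell\le cn$.

(a) If $R<R_*$, then \eqref{eq:task} can be achieved with a reference of energy range at most $C\sqrt{n\ell}$ and dimension
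\begin{align}
d\le C\,n^{\kappa/2}\,\ell^{\,\kappa/2+r}.
\end{align}

(b) Every reference that achieves \eqref{eq:task}, whatever its Hamiltonian, has
\begin{align}
d\ge c\,n^{\kappa/2}\,\ell^{\,\kappa/2+s}.
\end{align}

(c) If $\rho$ has full rank and $R>R_I$, every such reference has $d\ge c\,\ell$.
\end{theorem}

At fixed small error, the optimal reference thus consists of $\frac\kappa2\log_2n+O(1)$ qubits, for all states and Hamiltonians.

Suppose that $\kappa=0$. Letting $R\to R_*$ and $\ep\to0$ slowly in (a) shows that \emph{any} sequence of dimensions $d_n\to\infty$ attains the free-energy rate with vanishing error and sublinear energy. For full-rank inputs, (c) shows that no bounded sequence improves on \eqref{eq:unassisted}. For these inputs, the number of qubits needed at any rate in $R_I<R<R_*$ is $\Theta(\log\log(1/\ep))$.

When the energy gaps are commensurate, we obtain the dimension itself up to a constant factor. For a coherent target and $R<R_*$,
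\begin{align}
d=\begin{cases}\Theta(\sqrt{n\ell})&\text{if $\rho$ is stationary},\\
\Theta(\ell)&\text{if $\rho$ is coherent and $R>R_I$},\end{cases}
\label{eq:commensurate}
\end{align}
where in the second line $\rho$ is pure or of full rank. This covers all qubit states. It also covers the distillation of pure coherent states from full-rank ones, for which $R_I=0$. The obstruction of~\cite{marvian} is lifted by a seed of $\log_2\ln(1/\ep)+O(1)$ qubits, however many copies are to be produced. For pure states with incommensurate gaps, we show in the Appendix that the exponent $s$ in (b) is the correct one when $\Lambda_\sigma\subseteq\Lambda_\rho$, apart from finitely many rates.

\emph{Conversion Protocol.---}We describe the idea for a pure target and integer energies, and give the proofs in the Appendix. The first line of \eqref{eq:commensurate} shows that one must not begin by turning the entire input into work. We set aside $\delta n$ copies, with $\delta$ small, to serve as a clock.

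Up to error $\ep$, the target occupies about $\sqrt{n\ell}$ energy levels. The reference consists of every $L$th one of them, with the same relative amplitudes. This comb is a superposition of $L$ versions of the target, displaced in time by multiples of $2\pi/L$. It fixes the time as precisely as the target does, but only modulo $2\pi/L$.

The input resolves the ambiguity. Its $\delta n$ copies reveal the time to within $O(\sqrt{\ell/n})$, except with probability $\ep^2$, so we may take $L$ of order $\sqrt{n/\ell}$. The displacement \emph{relative to the input} can be measured by an energy-conserving operation, and undoing it leaves the target. The reference has only $\sqrt{n\ell}/L=O(\ell)$ levels. Their spacing grows with $n$, but their number does not.

Thinning in this way is possible along each of the $r$ shared frequencies, while each of the $\kappa$ new ones needs all $\sqrt{n\ell}$ levels. Mixed targets are handled by purification. Finally, the remaining $(1-\delta)n$ copies supply the free energy.

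Several of these ingredients have precedents. A few input copies serve as a source of coherence in the catalytic protocol of Shiraishi and Takagi~\cite{st}. The count of $\frac12\log n$ qubits, and the pairing of a coarse estimate with a small quantum memory, occur in the compression of clocks and populations~\cite{ych,ybch}. Recovering a value from its residue and side information is the principle of nested lattice codes~\cite{zse} and grid states~\cite{gkp}. Our thermal implementation uses Schur--Weyl compression as in~\cite{mt}, with the errors kept exponentially small.

\emph{Lower Bounds.---}A single qubit with a large gap has arbitrarily large Fisher information, so the monotones behind \eqref{eq:unassisted} say nothing about $d$. What limits a small reference is that its overlap $\chi(t)$ with its own time translate is a sum of only $d$ exponentials. If the target evolves faster than the input, monotonicity of the fidelity forces $|\chi(t)|\lesssim e^{-cnt^2}$ until $nt^2$ is of order $\ell$. A power-sum inequality of Tur\'an's type~\cite{turan} shows that this requires of order $\ell$ terms. A classical analogue is the number of components needed to approximate a Gaussian mixture~\cite{mwy}.

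This argument gives (b), but it detects only $q=1/2$. To reach every $q$ in (c), we compare the input and output at a whole family of times, arranged along the boundary of a half-disc, and use subharmonicity.

\emph{Conclusions.---}For generic states, the free energy governs interconversion as soon as the reference has unbounded size, however slowly it grows with the number of copies. Growth as a power of $n$ is required exactly when the target contains a frequency rationally independent of those of the input. Two questions remain open. For mixed states with incommensurate gaps, our upper and lower powers of $\ell$ need not agree. We also do not know whether (c) extends to all mixed inputs that are not of full rank.

\onecolumngrid
\clearpage
\begin{center}{\bf\small APPENDIX}\end{center}

There are five sections. Section I constructs the reference and a covariant channel that produces the target. Section II implements this channel by thermal operations, proving Theorem~\ref{thm:main}(a). Sections III and IV prove parts (b) and (c), and Section V treats pure states. Only Section V relies on \eqref{eq:unassisted}. The constants $c,C$ may change from line to line, but never depend on $n$, $\ep$ or the reference. We always assume $\ell_0\le\ell\le cn$, with $\ell_0$ large and $c$ small. Distances between states are trace distances.

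\section{The covariant protocol}

\begin{proposition}
\label{prop:cov}
Fix $0<\delta<\min\{R,1\}$. There are a pure reference $\eta$, obeying the bounds of Theorem~\ref{thm:main}(a), and a covariant channel $\mathcal C$ such that $\mathcal C(\rho^{\ot\lfloor\delta n\rfloor}\ot\eta)$ is within $\ep/2$ of $\sigma^{\ot m}$.
\end{proposition}

{\bf Proof.} Let $H'$ be the target Hamiltonian with energies measured from a fixed level in each coset of $\Lambda_\sigma$. Its eigenvalues lie in $\Lambda_\sigma$, and $H-H'$ commutes with $\sigma$. Form the purification $\ket\psi=\sum_j\sqrt\sigma\ket j\ot\ket j$ in an energy eigenbasis, and give the purifying system the Hamiltonian $H'-H$. The total Hamiltonian then acts on $\ket\psi$ as $H'\ot1$. Hence every energy $x$ occurring in $\ket\xi=\ket\psi^{\ot m}$ lies in $\Lambda_\sigma$.

By the Smith normal form, $\Lambda_\sigma$ has a basis $\omega_1,\dots,\omega_{r+\kappa}$ such that $b_i\omega_i\in\Lambda_\rho$ for $i\le r$ and some positive integers $b_i$. Write $x=\sum_ix_i\omega_i$. Let $L\equiv1\pmod{b_1\cdots b_r}$ be an integer to be chosen. For $k\in\mathbb Z_L^r$, let $U_k$ multiply the eigenspace of energy $x\in\Lambda_\sigma$ by $\exp(2\pi i\sum_{i\le r}k_ix_i/L)$, and act trivially on other eigenspaces.

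\emph{Measuring the displacement.} Let $\tau$ be $\rho$ or $\sigma$, and let $\nu\in\Lambda_\tau$. Suppose each block $P_E\tau P_{E'}$ is multiplied by $g(E-E')$, for an unknown character $g$ of $\Lambda_\tau$. The frequency $\nu$ is an integer combination of frequencies at which $\tau$ has a nonzero matrix element. Given $N$ copies, we measure the real and imaginary parts of these elements on separate batches. By Hoeffding's inequality, this determines $g(\nu)$ to within an angle $\pi/(3L)$, except with probability $Ce^{-cN/L^2}$.

Apply this to $\rho^{\ot\lfloor\delta n\rfloor}\ot U_k\xi U_k^\dagger$, evolved for an unknown time $t$. For each $i\le r$, the input gives an estimate of $e^{-ib_i\omega_it}$, and the target copies give an estimate of $e^{-ib_i\omega_it}e^{2\pi ib_ik_i/L}$. Their ratio determines $b_ik_i$ modulo $L$, and therefore $k_i$.

Take $L$ to be the largest admissible integer below $c_0\sqrt{n/\ell}$. For a small constant $c_0$, the probability of misidentifying $k$ is at most $p:=\ep^2/48$, for all $k$ and $t$. Also $L\ge\frac12c_0\sqrt{n/\ell}$, because $\ell\le cn$. Averaging the measurement over time gives a POVM $\{M_k\}$ which commutes with the total Hamiltonian and has the same error bound. If $r=0$, no measurement is needed.

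Let $\mathcal D$ apply the Kraus operators $U_k^\dagger\sqrt{M_k}$ and then discard the input copies. This channel is covariant. Keeping only the correct outcome, and using Cauchy--Schwarz and $\sqrt{M_k}\ge M_k$, we find
\begin{align}
\bra\xi\mathcal D(\rho^{\ot\lfloor\delta n\rfloor}\ot U_k\xi U_k^\dagger)\ket\xi\ge(1-p)^2\ge1-2p .
\label{eq:decode}
\end{align}

\emph{Choosing the comb.} Let $\Pi_a$ project onto the energies with $(x_1,\dots,x_r)\equiv a\pmod L$. Then
\begin{align}
L^{-r}\sum_kU_k\xi U_k^\dagger=\sum_a\Pi_a\xi\Pi_a=\sum_ap_a\xi_a ,
\end{align}
with normalized pure states $\xi_a$. Let $\mathcal W$ be the window of energies for which every $x_i$ is within $C\sqrt{n\ell}$ of its mean in $\xi$. By Hoeffding's inequality, for large $C$ the weight of $\xi$ outside $\mathcal W$ is at most $p$.

Both this weight and the infidelity in \eqref{eq:decode} are affine in the state. So there is an $a$ for which their sum, evaluated on $\xi_a$, is at most $3p$. Let $\eta$ be the normalized projection of this $\xi_a$ onto $\mathcal W$. The output of $\mathcal D$ on $\rho^{\ot\lfloor\delta n\rfloor}\ot\eta$ is within $2\sqrt{3p}=\ep/2$ of $\xi$.

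The vector $\eta$ has one component for each of its energies. It can therefore be held in a system of energy range $O(\sqrt{n\ell})$ and dimension
\begin{align}
d\le\bigl(2C\sqrt{n\ell}/L+1\bigr)^r\bigl(2C\sqrt{n\ell}+1\bigr)^\kappa=O\bigl(\ell^r(n\ell)^{\kappa/2}\bigr).
\end{align}
The channel $\mathcal C$ embeds this system by an energy-conserving isometry, applies $\mathcal D$, and discards the purifying systems. \hfill$\square$

\section{Implementation by thermal operations}

We use two standard lemmas, with short proofs included.

\begin{lemma}
\label{lem:stat}
Let $0<D'<D(\rho\|\gamma)$. For large $n$, any stationary state $\omega$ of any system with $\omega\le e^{nD'}\gamma$ can be prepared from $\rho^{\ot n}$ by a thermal operation with error $e^{-cn}$.
\end{lemma}

{\bf Proof.} Dephasing in total energy is a thermal operation; call its output $\bar\rho_n$. The test $\{\bar\rho_n>e^{nD'}\gamma^{\ot n}\}$ accepts $\gamma^{\ot n}$ with probability $p\le e^{-nD'}$, and rejects $\bar\rho_n$ with exponentially small probability~\cite{oh}. Prepare $\omega$ upon acceptance and $(\gamma-p\omega)/(1-p)$ otherwise. This is a Gibbs-preserving stochastic map between energy eigenbases. On diagonal states, such maps are realized to arbitrary accuracy by thermal operations~\cite{janzing,ho}. \hfill$\square$

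\begin{lemma}
\label{lem:dil}
Suppose systems $X$ and $Y$, of dimensions $|X|$ and $|Y|$, have energies in $[-\Delta,\Delta]$ and each have a level $\ket0$ of zero energy. Any covariant channel from $X$ to $Y$ can be implemented by a thermal operation that consumes an energy eigenstate of Gibbs weight at least $e^{-3\beta\Delta}/(2|X||Y|^2)$.
\end{lemma}

{\bf Proof.} By covariance the channel has at most $|X||Y|$ Kraus operators $K_\mu$, each lowering the energy by a definite amount $\nu_\mu\in[-2\Delta,2\Delta]$. Let $Z$ have levels $\ket\mu$ of energy $\nu_\mu$ and one further level $\ket0$ of zero energy. The partial isometry
\begin{align}
\ket\phi_X\ket{00}_{YZ}\mapsto\ket0_X\sum_\mu(K_\mu\ket\phi)_Y\ket\mu_Z
\end{align}
conserves energy, so it extends to an energy-conserving unitary. The state consumed is $\ket{00}_{YZ}$. \hfill$\square$

Applying Lemma~\ref{lem:dil} directly to $\mathcal C$ would be too costly, so we first compress the output. Schur--Weyl duality decomposes the $m$ target systems as $\bigoplus_\lambda\mathcal U_\lambda\ot\mathcal V_\lambda$, with $\sum_\lambda\dim\mathcal U_\lambda$ polynomial in $m$. The Hamiltonian acts only on the $\mathcal U_\lambda$ and permutations act irreducibly on the $\mathcal V_\lambda$. The state $\sigma^{\ot m}$ is block diagonal and maximally mixed on each $\mathcal V_\lambda$.

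Put $N=\lceil e^{m(S(\sigma)-\delta)}\rceil$, where $S$ is the von Neumann entropy. Choose an energy level $E_*=m\tr H\sigma+O(1)$ of degeneracy at least $N$. The type class nearest to the diagonal of $\sigma$ provides one, since dephasing does not lower the entropy. Let $\omega$ be the uniform mixture of $N$ orthonormal vectors $\ket i$ of energy $E_*$. Then
\begin{align}
\omega\le e^{m(D(\sigma\|\gamma)+\delta)+O(1)}\,\gamma^{\ot m}.
\label{eq:omegacost}
\end{align}

Let $P$ project onto the energies within $\delta n$ of $E_*$ in the blocks with $\dim\mathcal V_\lambda\ge N$. We have $\tr P\sigma^{\ot m}\ge1-e^{-cn}$. For the energy condition this is Hoeffding's inequality. The excluded blocks have total dimension at most $\mathrm{poly}(m)\,e^{m(S(\sigma)-\delta)}$, so their weight is exponentially small by the strong converse to source coding.

Let $Y$ be the direct sum of the parts of the $\mathcal U_\lambda$ retained by $P$, with energies lowered by $E_*$, and of one further level $\ket0$ of zero energy. The \emph{compression} $\mathcal A$ measures $\lambda$ and $P$ and discards $\mathcal V_\lambda$, returning $\ket0$ if the test $P$ fails. It is covariant.

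The \emph{decompression} $\mathcal B$ consumes $\omega$. Fix orthonormal vectors $v_{\lambda,1},\dots,v_{\lambda,N}$ in each retained $\mathcal V_\lambda$. For retained $u\in\mathcal U_\lambda$, the map
\begin{align}
\ket i\ket u_Y\mapsto\ket{u\ot v_{\lambda,i}}\ket0_Y
\end{align}
conserves energy and extends to an energy-conserving unitary. We apply it, discard $Y$, and permute the $m$ systems at random, using a bath with zero Hamiltonian. The permutation makes $\mathcal V_\lambda$ maximally mixed, so $\mathcal B\mathcal A(\sigma^{\ot m})\ge P\sigma^{\ot m}P$. By the gentle measurement lemma, $\mathcal B\mathcal A(\sigma^{\ot m})$ is within $e^{-cn}$ of $\sigma^{\ot m}$.

Now apply Lemma~\ref{lem:dil} to $\mathcal A\mathcal C$. Its input $X$ consists of $\lfloor\delta n\rfloor$ copies and the reference. The reference has polynomial dimension, and its energy range is at most $\delta n$ because $\ell\le cn$. Thus $\Delta$ and $\ln(|X||Y|)$ are $O(\delta n)$, with constants independent of $\delta$ for large $n$. Together with \eqref{eq:omegacost}, this bounds the stationary state consumed by the whole protocol:
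\begin{align}
\omega\ot\ket{00}\bra{00}\le e^{n[RD(\sigma\|\gamma)+O(\delta)]}\,\gamma .
\end{align}
Since $R<R_*$, we can fix $\delta$ so small that Lemma~\ref{lem:stat} prepares this state from the remaining $n-\lfloor\delta n\rfloor$ copies of $\rho$. We then apply $\mathcal B\mathcal A\mathcal C$. The total error is at most $\ep/2+e^{-c'n}$ for some $c'>0$, which is at most $\ep$ when $\ell\le cn$. This proves Theorem~\ref{thm:main}(a).

\section{Lower bound from the fidelity}

Both lower bounds use only covariance. A covariant channel preserves each Bohr-frequency component. It therefore commutes with multiplying the component of frequency $\nu$ by $g(\nu)$, for any character $g$ of the group generated by all frequencies involved.

Characters trivial on $\Lambda$ leave $\rho$ and $\sigma$ unchanged. Averaging over them, we may assume that $\eta$ has no coherence at frequencies outside $\Lambda$. For real additive $f$ on $\Lambda$, write $\rho_f=e^{-if(H)}\rho e^{if(H)}$, and similarly for other states. The character $e^{-if}$ extends to the larger group, so \eqref{eq:task} implies
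\begin{align}
\tfrac12\|\cE(\rho_f^{\ot n}\ot\eta_f)-\sigma_f^{\ot m}\|_1\le\ep\qquad\text{for all real }f .
\label{eq:orbit}
\end{align}
We purify the reference with a system that $\cE$ ignores. From now on, then,
\begin{align}
\ket{\eta_f}=\sum_x\sqrt{p_x}\,e^{-if(x)}\ket x ,
\end{align}
where $x$ runs over at most $d$ elements of $\Lambda$ and the $\ket x$ are orthonormal. In this section $|\cdot|$ denotes the maximum norm on vectors.

\begin{lemma}
\label{lem:power}
Let $J\ge1$, and let $\chi(j)=\sum_yb_ye^{-ij\cdot y}$ for $j\in\mathbb Z^w$, where $y$ runs over at most $J^w$ points of $\mathbb R^w$. Then
\begin{align}
\mu:=\max_{J<|j|\le2J}|\chi(j)|\ge32^{-wJ}|\chi(0)| .
\end{align}
\end{lemma}

{\bf Proof.} By counting dimensions, some nonzero polynomial $A(z)=\sum_{l\in\{0,\dots,J\}^w}a_lz^l$ vanishes at all the points $(e^{-iy_1},\dots,e^{-iy_w})$. Thus $\sum_la_l\chi(j+l)=0$ for all $j$.

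Put $B(z)=\sum_{|j|\le J}\chi(j)z^{-j}$. The coefficient of $z^{-j}$ in $AB$ is the part of this vanishing sum with $|j+l|\le J$. If that part is nonempty, the other terms have $J<|j+l|\le2J$. Each coefficient of $AB$ is therefore at most $\mu\|A\|_1$ in modulus, where $\|\cdot\|_1$ sums the moduli of the coefficients. There are at most $(3J+1)^w\le4^{wJ}$ of them.

The Mahler measure $M$ is multiplicative, and a polynomial $G$ of partial degrees $d_1,\dots,d_w$ obeys $M(G)\le\|G\|_1\le2^{d_1+\dots+d_w}M(G)$~\cite{mahler}. Applying this after multiplying $B$ by a monomial gives
\begin{align}
\|A\|_1|\chi(0)|\le\|A\|_1\|B\|_1\le8^{wJ}\|AB\|_1\le32^{wJ}\mu\|A\|_1 ,
\end{align}
as claimed. \hfill$\square$

\emph{Fidelity estimates.} Let $w=\kappa+s$, which we may assume is positive. Choose a basis $e_1,\dots,e_\kappa$ of the lattice of integer-valued additive maps on $\Lambda$ that vanish on $\Lambda_\rho$. Complete it to a basis of a $w$-dimensional space on which $Q$ is positive definite, and identify this space with $\mathbb R^w$. The first $\kappa$ coordinates are angles modulo $2\pi$. They do not affect $\rho_f$, and a rotation in these coordinates alone fixes $\sigma$ only if all the angles vanish.

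The fidelity $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ satisfies $F(\rho,\rho_f)=1-I_{1/2}(\rho,f)/8+o(|f|^2)$~\cite{bc}. Use this expansion near $f=0$, and compactness elsewhere. We obtain $\theta\in(0,1)$ and $c_1,C_1>0$ such that, on $[-\pi,\pi]^\kappa\times[-\theta,\theta]^s$,
\begin{align}
F(\rho,\rho_f)^n\ge e^{-C_1n|f|^2},\qquad F(\sigma,\sigma_f)^m\le e^{-c_1n|f|^2}F(\rho,\rho_f)^n .
\label{eq:fid}
\end{align}

For a large constant $A$ and an integer $J\ge1$, set
\begin{align}
\tau=\sqrt{A/(nJ)},\qquad L=\lfloor\pi/(2\tau J)\rfloor .
\end{align}
We shall take $J=O(\ell)$, so we may assume $2\tau J\le\theta$. Let $K$ be the group of $L^\kappa$ rotations by multiples of $2\pi/L$ in the first $\kappa$ coordinates. Divide the levels $x$ into classes $a$ according to $(e_1(x),\dots,e_\kappa(x))$ modulo $L$, and put $\chi_a(f)=\sum_{x\in a}p_xe^{-if(x)}$.

Let $\bar\eta_f$ and $\bar\sigma_f$ be the averages of $\eta_{f+k}$ and $\sigma_{f+k}^{\ot m}$ over $k\in K$. The state $\bar\eta_f$ is a direct sum of rank-one blocks, so $F(\bar\eta_0,\bar\eta_f)=\sum_a|\chi_a(f)|$. By \eqref{eq:orbit}, $\cE$ takes $\rho_f^{\ot n}\ot\bar\eta_f$ to within $\ep$ of $\bar\sigma_f$.

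The fidelity is monotone under channels, and is subadditive in each argument. It changes by at most $\sqrt{2\ep}$ when one argument moves by $\ep$. Hence
\begin{align}
F(\rho,\rho_f)^n\sum_a|\chi_a(f)|\le F(\bar\sigma_0,\bar\sigma_f)+3\sqrt\ep\le\sum_{k\in K}F(\sigma,\sigma_{f+k})^m+3\sqrt\ep .
\end{align}
Take $f=\tau j$ with $J<|j|\le2J$. Then $AJ<n|f|^2\le4AJ$ and $|f|\le\pi/L$. For nonzero $l\in\mathbb Z^\kappa$ we have $n|f+2\pi l/L|^2\ge n\pi^2|l|^2/L^2\ge4AJ|l|^2$. Summing over $k$ with \eqref{eq:fid} gives
\begin{align}
\sum_a|\chi_a(\tau j)|\le Ce^{-c_1AJ}+3\sqrt\ep\,e^{4C_1AJ},
\label{eq:small}
\end{align}
with $C$ independent of $A$ once $c_1A\ge1$.

\emph{Counting levels.} Call a class \emph{light} if it has at most $J^w$ levels, and \emph{heavy} otherwise. Apply Lemma~\ref{lem:power} to each light class, and sum \eqref{eq:small} over the at most $5^{wJ}$ values of $j$. The total weight of the light classes satisfies
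\begin{align}
p_{\rm light}\le160^{wJ}\bigl(Ce^{-c_1AJ}+3e^{4C_1AJ-\ell/2}\bigr).
\end{align}
Choose first $A$ large, and then $J=\lfloor c_2\ell\rfloor$ with $c_2$ small. This makes $p_{\rm light}\le0.01$.

It remains to show that many classes are heavy. The Barnum--Knill bound~\cite{bk} states that equiprobable states $\tau_1,\dots,\tau_M$ can be distinguished with error at most $M^{-1}\sum_{i\ne j}F(\tau_i,\tau_j)$. For the states $\sigma_k^{\ot m}$ with $k\in K$, this is at most $Ce^{-4c_1AJ}\le0.01$, increasing $A$ if necessary. Since $\rho_k=\rho$, Eq.~\eqref{eq:orbit} shows that $k$ can be guessed from $\eta_k$ alone with probability at least $0.99-\ep$.

Projecting onto the heavy classes and normalizing moves each $\eta_k$ by at most $0.1$. If there are $N$ heavy classes, the projected states span at most $N$ dimensions, so they allow a guessing probability of at most $N/L^\kappa$. Therefore $N\ge L^\kappa/2$, and
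\begin{align}
d\ge NJ^w\ge c\,(n/\ell)^{\kappa/2}\,\ell^{\kappa+s}.
\end{align}
This proves Theorem~\ref{thm:main}(b).

\section{Lower bound for full-rank inputs}

Suppose $\rho$ has full rank and $R>R_I$. Choose $q$ and a complex $f$ with
\begin{align}
\Gamma:=I_q(\rho,f)-R\,I_q(\sigma,f)<0 .
\end{align}
By continuity we may assume $q\ne1/2$. Write $q/(1-q)=\lambda=e^{2\pi\omega}$, so that $\omega\ne0$. We shall construct a holomorphic function that is close to $1$ at an interior point of a half-disc, but too small on the boundary unless $d\ge c\ell$.

\emph{Boundary data.} Put $\dot\rho(t)=-i[t(H),\rho]$ for additive $t$, and define $\dot\sigma(t)$ likewise. For matrices $u,\xi$ and real $t$, let
\begin{align}
\Phi_-(u,\xi,t)&=\tr(u-\dot\rho(t))^\dagger\rho^{-1}(u-\dot\rho(t))+R\bigl[2\,\mathrm{Re}\,\tr\dot\sigma(t)\xi+\tr\sigma\xi^\dagger\xi\bigr],\\
\Phi_+(u,\xi)&=\tr u\rho^{-1}u^\dagger+R\,\tr\sigma\xi\xi^\dagger .
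\end{align}
On the upper half-plane define $\phi_\pm(z)=(e^{-i\pi}z)^{1/2\pm i\omega}$, with $0\le\arg z\le\pi$. For $y>0$ we have $\phi_\pm(-y)=y^{1/2\pm i\omega}$ and $|\phi_\pm(y)|^2=\lambda^{\pm1}y$. With matrices $u^\pm,\xi^\pm$ to be chosen, set
\begin{align}
u(z)=\sum_\pm[\phi_\pm(z)-\phi_\pm(i)]u^\pm,\qquad
\xi(z)=\sum_\pm[\phi_\pm(z)-\phi_\pm(i)]\xi^\pm,\qquad
t(-y)=\phi_+(-y)f+\phi_-(-y)\bar f .
\end{align}
Note that $t(-y)$ is real. On the boundary of the upper half-disc of radius $W$, let $\Phi(z)$ be $\Phi_-$ evaluated on these functions along the negative axis, and $\Phi_+$ elsewhere. Expanding,
\begin{align}
\Phi(-y)+\Phi(y)=\Gamma_0\,y+\mathrm{Re}\,(\Gamma_1y^{1+2i\omega})+O(1+\sqrt y)
\end{align}
for constants $\Gamma_0,\Gamma_1$. Write $v=\dot\rho(f)$ and $v'=\dot\sigma(f)$ in eigenbases of $\rho$ and $\sigma$, whose eigenvalues are $p_j$ and $p_j'$. Then
\begin{align}
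\Gamma_0={}&\sum_{jk}\Bigl[\frac{|u^+_{jk}-v_{jk}|^2+|u^-_{jk}-\bar v_{kj}|^2}{p_j}+\frac{\lambda|u^+_{jk}|^2+\lambda^{-1}|u^-_{jk}|^2}{p_k}\Bigr]\nonumber\\
&+R\sum_{jk}\Bigl[2\,\mathrm{Re}\,(v'_{jk}\xi^-_{kj}+\bar v'_{kj}\xi^+_{kj})+(p'_j+\lambda p'_k)|\xi^+_{kj}|^2+(p'_j+\lambda^{-1}p'_k)|\xi^-_{kj}|^2\Bigr].
\end{align}
We minimize entry by entry, taking $\xi^\pm_{kj}=0$ when $p'_j=p'_k=0$. The first line becomes
\begin{align}
\sum_{jk}\Bigl[\frac{|v_{jk}|^2}{p_j+p_k/\lambda}+\frac{|v_{kj}|^2}{p_j+\lambda p_k}\Bigr]=\sum_{jk}\frac{(1+\lambda)|v_{jk}|^2}{\lambda p_j+p_k}=I_q(\rho,f),
\end{align}
and the second similarly becomes $-RI_q(\sigma,f)$. So $\Gamma_0=\Gamma$. The minimizers have zero diagonal, because $v$ and $v'$ do, and hence $\tr u(z)=\tr\sigma\xi(z)=0$.

Let $\mu$ be the harmonic measure of the half-disc seen from $z=i$. Its density on the diameter is
\begin{align}
\frac1\pi\Bigl[\frac1{1+y^2}-\frac{W^2}{W^4+y^2}\Bigr],
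\end{align}
and it gives the arc weight $O(1/W)$. On the arc, $\Phi=O(W)$. The oscillating term has a bounded integral since $\omega\neq0$. Thus $\int\Phi\,d\mu=(\Gamma/\pi)\ln W+O(1)$.

Fix $W$ so that $\int\Phi\,d\mu\le-3$. Then fix an integer $N$ such that multiplying $t$ by any factor in $[1,1+1/N]$ changes $\Phi$ by at most $1$ everywhere. The functions $u,\xi,t$ are now bounded by constants.

\emph{The holomorphic function.} Let $h=\sqrt{c_3\ell/n}$ with $c_3$ small, and define
\begin{align}
Y(z)=(\rho+hu(z))^{\ot n},\qquad X(z)=(1+h\xi(z))^{\ot m}.
\end{align}
To use \eqref{eq:orbit} we must truncate $X$, in a way that does not depend on $z$. Choose $B\ge\max_z\|\xi(z)\|_2$. Average $X'^\dagger X'+X'X'^\dagger$, with $X'=(1+h\xi')^{\ot m}$, over the ball of radius $2B$ in the space $\{\xi':\tr\sigma\xi'=0\}$. Since $X'$ is holomorphic in $\xi'$, the mean value property and convexity of $X'\mapsto X'^\dagger X'$ show that a constant multiple $G$ of this average obeys
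\begin{align}
X(z)^\dagger X(z)\le G,\qquad X(z)X(z)^\dagger\le G\qquad\text{for all }z .
\end{align}
For bounded real $t$ we have $\tr\sigma_{ht}\xi'=O(h)$. The quantity $\tr\sigma_{ht}^{\ot m}G^2$ is thus a constant times an average of terms $(1+O(h^2))^m$, and is at most $Ce^{Cnh^2}$.

Let $\Pi$ be the spectral projector $\{G\le\ep^{-1/2}\}$, and put $\tilde X=\Pi X\Pi$. Then $\|\tilde X\|^2\le\ep^{-1/2}$, and $(1-\Pi)G(1-\Pi)\le\sqrt\ep\,G^2$. Splitting $X\Pi=X-X(1-\Pi)$ and using \eqref{eq:orbit}, we get
\begin{align}
\tr\cE(\rho_{ht}^{\ot n}\ot\eta_{ht})\tilde X^\dagger\tilde X
\le2\,\tr\sigma_{ht}^{\ot m}X^\dagger X+C\sqrt\ep\,e^{Cnh^2}
\le3\,\tr\sigma_{ht}^{\ot m}X^\dagger X .
\label{eq:trunc}
\end{align}
The last step holds for small $c_3$ and large $\ell_0$, since $\tr\sigma_{ht}^{\ot m}X^\dagger X\ge e^{-Cnh^2}$. The same bound holds with $X$ and $X^\dagger$ exchanged.

Now define
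\begin{align}
g(z)=\tr\tilde X(z)\,\cE(Y(z)\ot\eta).
\end{align}
This function is holomorphic in the half-disc and continuous on its closure. At $z=i$ both $u$ and $\xi$ vanish, so
\begin{align}
g(i)=\tr\Pi\,\cE(\rho^{\ot n}\ot\eta)\ge1-\ep-C\ep\,e^{Cnh^2}\ge\tfrac12 .
\end{align}

\emph{Boundary estimates.} Tur\'an's first main theorem~\cite{turan} states that if $g_\nu=\sum_{x=1}^db_xz_x^\nu$ with all $|z_x|\ge1$, then for every integer $M\ge0$,
\begin{align}
\max_{M<\nu\le M+d}|g_\nu|\ge\Bigl(\frac d{2e(M+d)}\Bigr)^d|g_0| .
\end{align}
Fix $z$ on the negative axis and write $A=\cE^\dagger(\tilde X(z))$. Apply the theorem with $M=Nd$ to
\begin{align}
g_\nu=\tr A\bigl(Y(z)\ot\ket{\eta_{\nu ht(z)/(Nd)}}\bra\eta\bigr),
\end{align}
for which $g_0=g(z)$. We obtain $t'$, equal to $t(z)$ times a factor in $[1,1+1/N]$, such that
\begin{align}
|g(z)|\le(2e(N+1))^d\,\bigl|\tr A(Y\ot\ket{\eta_{ht'}}\bra\eta)\bigr| .
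\end{align}
This is the only point at which the dimension of the reference enters. Next use the Cauchy--Schwarz inequality, the Schwarz inequality $A^\dagger A\le\cE^\dagger(\tilde X^\dagger\tilde X)$, and \eqref{eq:trunc}:
\begin{align}
\bigl|\tr A(Y\ot\ket{\eta_{ht'}}\bra\eta)\bigr|^2
&\le\tr\bigl[Y^\dagger(\rho_{ht'}^{-1})^{\ot n}Y\bigr]\;\tr\bigl[(\rho_{ht'}^{\ot n}\ot\eta_{ht'})A^\dagger A\bigr]\nonumber\\
&\le3\,\tr\bigl[Y^\dagger(\rho_{ht'}^{-1})^{\ot n}Y\bigr]\;\tr\bigl[\sigma_{ht'}^{\ot m}X^\dagger X\bigr].
\end{align}
Both traces in the last line factorize over copies. Because $\tr u=\tr\sigma\xi=0$, each single-copy factor is $1+O(h^2)$, and expanding shows that the product of the two traces equals
\begin{align}
\exp\bigl\{nh^2[\Phi_-(u,\xi,t')+O(h)+O(1/n)]\bigr\}.
\end{align}
On the rest of the boundary we take $t'=0$ and use Cauchy--Schwarz in the opposite order, with $\tr Y(\rho^{-1})^{\ot n}Y^\dagger$ and $AA^\dagger$. This gives the same estimate with $\Phi_+$. For small $h$ and large $n$, the whole boundary therefore satisfies
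\begin{align}
2\ln|g(z)|\le nh^2(\Phi(z)+2)+2d\ln(2e(N+1))+\ln3 .
\end{align}
Since $\ln|g|$ is subharmonic, integrating against $\mu$ yields
\begin{align}
-\ln4\le2\ln|g(i)|\le-c_3\ell+2d\ln(2e(N+1))+\ln3 .
\end{align}
Hence $d\ge c\ell$ for $\ell\ge\ell_0$, proving Theorem~\ref{thm:main}(c).

\section{Pure states}

For pure $\rho$, the definition gives $q(1-q)I_q(\rho,f)=\mathrm{Var}_\rho f(H)$, independently of $q$. For any $\sigma$ and real $f$, the quantity $q(1-q)I_q(\sigma,f)$ is largest at $q=1/2$. To see this, pair the terms $(j,k)$ and $(k,j)$ and use
\begin{align}
\frac{q(1-q)}{qa+(1-q)b}+\frac{q(1-q)}{qb+(1-q)a}=\frac{q(1-q)(a+b)}{q(1-q)(a+b)^2+(1-2q)^2ab}\le\frac1{a+b},
\end{align}
with equality at $q=1/2$. When $\Lambda$ has rank one, every $f$ is a multiple of a real one. For a pure coherent input, $R>R_I$ therefore implies $s=1$. Together with Theorem~\ref{thm:main}, this establishes all the cases of \eqref{eq:commensurate}.

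For higher rank we have the following.

\begin{proposition}
Let $\rho$ and $\sigma$ be pure with $\Lambda_\sigma\subseteq\Lambda_\rho$, and let $R<R_*$. Suppose $Q$ is nondegenerate, which excludes only finitely many $R$. For $\ell\ge\ell_0$, and $n$ large enough depending on $\ep$, the least dimension of a reference of energy range $O(\sqrt{n\ell})$ achieving \eqref{eq:task} is $\Theta(\ell^s)$, with constants independent of $\ep$.
\end{proposition}

{\bf Proof.} The lower bound is Theorem~\ref{thm:main}(b). If $s=0$, the upper bound follows from \eqref{eq:unassisted}, so let $s\ge1$.

The form $Q$ is negative definite on a subspace of codimension $s$. Rational subspaces are dense, so we may take this subspace to be $\{f:f(\nu_1)=\dots=f(\nu_s)=0\}$ for linearly independent positive $\nu_i\in\Lambda_\rho$. For large $M$ and small $\delta$, we then have $R/(1-\delta)<R_*$ and
\begin{align}
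\mathrm{Var}_\rho f(H)+M\sum_if(\nu_i)^2>\frac R{1-\delta}\,\mathrm{Var}_\sigma f(H)\qquad\text{for all real }f\ne0 .
\label{eq:boost}
\end{align}

Let $\phi$ be a product of $s$ qubits with gaps $N\nu_i$, for a large integer $N$. Each is in the state $\sqrt{1-p}\ket0+\sqrt p\ket1$, where $p<1/2$ and $p(1-p)N^2=M$. Then $\mathrm{Var}_\phi f(H)=M\sum_if(\nu_i)^2$, whereas $D(\phi\|\gamma)\to0$ as $N\to\infty$.

Fix $N$ large. The pair $(\rho,\phi)$ has $r=s$ and $\kappa=0$. By Theorem~\ref{thm:main}(a), $\lfloor\delta n\rfloor$ copies of $\rho$ and a reference of dimension $O(\ell^s)$ yield at least $(1-\delta)n+1$ copies of $\phi$, with error $\ep/2$. Pair these with the remaining copies of $\rho$. The variance of a complex $f(H)$ is the sum of the variances of its real and imaginary parts, so \eqref{eq:boost} and \eqref{eq:unassisted} show that $\rho\ot\phi$ converts to $\sigma$, unassisted, at a rate above $R/(1-\delta)$. For large $n$ the error of this last step is below $\ep/2$. \hfill$\square$

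\end{document}
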